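\documentclass[reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newcommand{\Hy}{\mathbb{H}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\dv}{\operatorname{div}}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}

\title[Optimal sets for uberholography]
{Cantor sets are optimal for uberholography in dimension one, but not in high dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the price of a point of hyperbolic space $\Hy^{d+1}$, at boundary resolution $1/n$, is $n^{\alpha_d+o(1)}$, where $\alpha_d$ is the infimum of the Hausdorff dimensions of limit sets of perimeter minimizers. We prove that $\alpha_d\ge (d-2+\sqrt{d^2+4})/2$ and that $\alpha_d-(d-1)\to0$, so Cantor slicing is not optimal for large $d$. For $d=1$ the Cantor set of Pastawski and Preskill is optimal.
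\end{abstract}

\maketitle

\section{Introduction}

Pastawski and Preskill in \cite{PP} studied how many boundary sites are needed to reconstruct a bulk point in a holographic code. They call this number the price of the point, and note that it equals the corresponding code distance. Under the entanglement wedge hypothesis the question is geometric: a boundary region $R$ reconstructs the points of its wedge, the set enclosed by $R$ and the area minimizing surface of Ryu and Takayanagi \cite{RT}. In the hyperbolic plane they found a Cantor set of dimension
\begin{equation*}
\alpha=\frac{\log 2}{\log(1+\sqrt2)}=0.786\ldots
\end{equation*}
whose wedge reaches deep into the bulk, so that $O(n^\alpha)$ sites out of $n$ suffice. They named this phenomenon uberholography.

For a boundary of spatial dimension $d\ge2$, Ageev \cite{Ageev} used ``Cantor slicing'', the product of $\R^{d-1}$ with the symmetric Cantor set whose ratio $r$ solves $2r^{1-d}=1+(1-2r)^{1-d}$; see also \cite{BhN}. Since $r>1/3$, the dimension of this product always exceeds $d-1+\log2/\log3>d-1+0.63$. Bao and Naskar \cite{BN} proposed the Sierpi\'nski triangle for $d=2$, and other bulk geometries are treated in \cite{Ageev,BFM,BhN}. These works estimate the price and the distance from above, by examining particular regions. Here we ask for the best exponent among all regions. We know of no earlier proof that such an exponent exists, or that $\alpha$ cannot be lowered.

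To state the problem precisely, let $\Hy=\{(x,y):x\in\R^d,\ y>0\}$ carry the metric $y^{-2}(|dx|^2+dy^2)$, and let $o=(0,1)$. Write $P(E;U)$ for the hyperbolic perimeter of $E$ in an open set $U$. A set $E$ of locally finite perimeter is a \emph{minimizer} if
\begin{equation}\label{min}
P(E;U)\le P(G;U)\quad\mbox{whenever } E\,\triangle\, G\Subset U\Subset\Hy .
\end{equation}
We identify a minimizer with the support of its volume measure, a closed set from which it differs by a null set. The \emph{limit set} $\Lambda(E)$ consists of those $x\in\R^d$ for which $(x,0)$ is in the Euclidean closure of $E$. Let $\M$ be the class of nonempty minimizers that are bounded in the Euclidean metric. Any nonempty minimizer that does not accumulate on the whole sphere at infinity is isometric to a member of $\M$. Put
\begin{equation*}
\alpha_d=\inf\{\dim_H\Lambda(E):\ E\in\M\}.
\end{equation*}

The sites at resolution $1/n$ are the closed cubes of the grid $n^{-1}\mathbb{Z}^d$. We resolve ties between minimal surfaces in favor of the larger wedge. Accordingly, the \emph{price} $p_d(n)$ is the least number of sites whose union contains $\Lambda(E)$ for some $E\in\M$ with $o\in E$. Finally, $\mathcal H^s_\infty(K)$ is the infimum of $\sum_j(\diam U_j)^s$ over all countable covers $(U_j)$ of $K\subset\R^d$. Our results are the following three theorems.

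\begin{theorem}\label{thm1}
For every $d\ge1$,
\begin{equation}\label{lower}
\alpha_d\ \ge\ \beta_d:=\frac{d-2+\sqrt{d^2+4}}{2}\ >\ d-1 .
\end{equation}
If $M\ge3$ is an integer and $d\ge36(M-2)^2$, then
\begin{equation}\label{upper}
\alpha_d\le d-2+\frac{\log(4M-4)}{\log M}.
\end{equation}
In particular $\alpha_d=d-1+O(1/\log d)$ as $d\to\infty$.
\end{theorem}

\begin{theorem}\label{thm2}
For every $d\ge1$ there is $c>0$ such that $\mathcal H^{\alpha_d}_\infty(\Lambda(E))\ge c$ for all $E\in\M$ containing $o$, and
\begin{equation*}
c\,n^{\alpha_d}\le p_d(n)\le n^{\alpha_d+o(1)}\qquad(n\to\infty).
\end{equation*}
\end{theorem}

\begin{theorem}\label{thm3}
Let $d=1$.
\begin{itemize}
\item[(i)] If $E\in\M$ and $(x,y)\in E$, then $\mathcal H^\alpha_\infty(\Lambda(E))\ge(2y)^\alpha$, and equality can occur. Moreover $\alpha_1=\alpha$, and $(2n)^\alpha\le p_1(n)\le4(2n)^\alpha$ for all $n\ge1$.
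\item[(ii)] If a minimizer in the Poincar\'e disk contains the center, and its limit set on the unit circle is covered by arcs of lengths $\theta_j$, then $\sum_j\theta_j^\alpha\ge2^\alpha$. Thus, out of $n$ equal arcs, at least $(n/\pi)^\alpha$ are needed to reconstruct the center.
\end{itemize}
\end{theorem}

For example, in $\Hy^3$ any region that reconstructs $o$ has at least $cn^{\sqrt2}$ sites. Taking $M=8$ in \eqref{upper} gives $\alpha_d<d-1+0.603$ for $d\ge1296$, which is better than Cantor slicing. We do not determine the exact value of $\alpha_d$ for any $d\ge2$.

\section{Proof of Theorem~\ref{thm1}}

Balls $B(z,r)$, gradients and integrals in $\Hy$ are hyperbolic unless stated otherwise. We use the following standard facts. Their Euclidean proofs, for which see \cite{Giusti,Maggi}, carry over to a smooth metric, and the constants are uniform because $\Hy$ is homogeneous.
\begin{itemize}
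\item[(a)] There are $C>0$ and $\delta\in(0,1)$, depending only on $d$, such that every minimizer $E$ satisfies $P(E;B(z,2))\le C$ for all $z\in\Hy$, and $E\cap B(z,1)$ contains a ball of radius $\delta$ for all $z\in E$. (The last statement follows from the density estimates: the volume of $E\cap B(z,1/2)$ is bounded below, while its points within $\delta$ of $\partial E$ have volume $O(\delta)$.)
\item[(b)] The reduced boundary $\Sigma$ of a minimizer satisfies $\int_\Sigma\dv_\Sigma X=0$ for every smooth compactly supported field $X$. If $d=1$, the boundary of a minimizer is a locally finite union of disjoint complete geodesics.
\item[(c)] If $E_k$ minimizes perimeter in $B(o,k)$ for each $k$, then a subsequence converges in $L^1_{\rm loc}$ to a minimizer.
\item[(d)] $P(E\cup G;U)+P(E\cap G;U)\le P(E;U)+P(G;U)$.
\end{itemize}

The plan is as follows. For \eqref{lower} we weight the volume and the boundary area of a minimizer by $y^s$, and derive three relations between them that are incompatible if the limit set is small. For \eqref{upper} we build a barrier over a carpet with thin walls. Each part needs one preliminary lemma.

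\begin{lemma}\label{net}
Let $s>d-1$, and let $\Pi\subset\Hy$ be a Euclidean hemisphere of radius $\rho$ centered on $\{y=0\}$. There is a countable set $\mathcal N\subset\Pi$ such that the balls $B(q,\delta)$, $q\in\mathcal N$, cover $\Pi$, and
\begin{equation*}
\sum_{q\in\mathcal N}y(q)^s\le C(d,s)\rho^s .
\end{equation*}
The constant is bounded for $s$ in compact subsets of $(d-1,\infty)$.
\end{lemma}

\begin{proof}
Take a maximal subset of $\Pi$ with mutual distances at least $\delta$. The disks in $\Pi$ of radius $\delta/2$ about its points are disjoint, and $y$ varies by a factor at most $e$ on each. So the sum is at most a constant times $\int_\Pi y^s$. Now $\Pi$ is totally geodesic, and $y=\rho/\cosh t$ at distance $t$ from its highest point. Hence this integral is a constant times $\rho^s\int_0^\infty\cosh^{-s}t\,\sinh^{d-1}t\,dt$.
\end{proof}

Call a set $F$ of locally finite perimeter a \emph{subminimizer} if it satisfies \eqref{min} for all competitors $G\subset F$. The next lemma uses the exhaustion argument of Anderson \cite{Anderson}.

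\begin{lemma}\label{hull}
Let $F$ be a Euclidean bounded subminimizer of positive volume. Then some $E\in\M$ contains $F$, up to a null set, and has $\Lambda(E)\subset\Lambda(F)$.
\end{lemma}

\begin{proof}
Let $E_k$ minimize the perimeter in $U=B(o,k+1)$ among the sets that equal $F$ outside $B(o,k)$. Since $P(F;U)\le P(E_k\cap F;U)$, fact (d) shows that $E_k\cup F$ also minimizes. So we may assume $E_k\supset F$.

Let $\Delta$ be an open hyperbolic half-space disjoint from $F$. Then $E_k\cap\Delta\subset B(o,k)$. The unit field $\nabla\dist(\cdot,\partial\Delta)$ has positive divergence in $\Delta$. By the divergence theorem, removing $E_k\cap\Delta$ from $E_k$ would strictly lower the perimeter unless this set is null. Therefore the limit $E$ given by (c) contains $F$ and misses every such $\Delta$. Every point of $(\R^d\cup\{\infty\})\setminus\Lambda(F)$ has a neighborhood whose intersection with $\Hy$ is such a half-space, and the lemma follows.
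\end{proof}

We now prove \eqref{lower}. Note that $\beta_d<d$. Fix $s\in(d-1,\beta_d)$ and put
\begin{equation*}
\lambda=\Big(\frac{s-d+1}{s+1}\Big)^{1/2}.
\end{equation*}
Since $\beta_d$ is the positive root of $s^2-(d-2)s-d$, we have
\begin{equation*}
(d-s)^2(s+1)-s^2(s-d+1)=-d\,\big(s^2-(d-2)s-d\big)>0,
\end{equation*}
and so
\begin{equation}\label{gap}
d-s-s\lambda>0 .
\end{equation}

Let $E\in\M$ have reduced boundary $\Sigma$ and outer unit normal $\nu$. Cover the compact set $\Lambda(E)$ by finitely many open balls of $\R^d$ with radii $\rho_j$, and let $\Delta_j\subset\Hy$ be the closed Euclidean half-balls over them. Fix a smooth $\chi:[0,\infty)\to[0,1]$ that vanishes near $0$ and equals $1$ on $[1,\infty)$. Define
\begin{equation*}
\eta=\prod_j\chi(\dist(\cdot,\Delta_j)),\qquad \phi=y^s\eta,\qquad
V=\int_E\phi,\qquad A=\int_\Sigma\phi .
\end{equation*}
The support of $\phi$ meets $E$ in a compact subset of $\Hy$, so we may treat $\phi$ as compactly supported. The gradient of the $j$th factor of $\eta$ is bounded, and it vanishes outside the balls $B(q,2)$, where $q$ runs over the set that Lemma~\ref{net} gives for $\partial\Delta_j$. By (a),
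\begin{equation}\label{error}
\mathcal R:=\int_E y^s|\nabla\eta|+\int_\Sigma y^s|\nabla\eta|\le C\sum_j\rho_j^s ,
\end{equation}
where $C$ depends only on $d$ and $s$.

Let $\mathbf v=-y\,\partial_y$ and $w=\langle\mathbf v,\nu\rangle$. The unit field $\mathbf v$ is the gradient of the Busemann function $-\log y$, and $\nabla_X\mathbf v=X-\langle X,\mathbf v\rangle\mathbf v$. Hence
\begin{equation*}
\dv\mathbf v=d,\qquad \dv_\Sigma\mathbf v=d-1+w^2,\qquad
\nabla\phi=-s\phi\,\mathbf v+y^s\nabla\eta .
\end{equation*}
First, compare $E$ with $E\setminus\{\phi>t\}$. For almost every $t>0$ this shows that the area of $\Sigma\cap\{\phi>t\}$ is at most that of $E\cap\{\phi=t\}$. By the coarea formula,
\begin{equation}\label{one}
A\le\int_E|\nabla\phi|\le sV+\mathcal R .
\end{equation}
Second, the divergence theorem for $\phi\mathbf v$ on $E$ gives
\begin{equation}\label{two}
(d-s)V\le\int_\Sigma\phi w+\mathcal R .
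\end{equation}
Third, (b) applied to $\phi\mathbf v$ gives $\int_\Sigma\phi\,\big(d-1+w^2-s(1-w^2)\big)\le\mathcal R$, and therefore
\begin{equation}\label{three}
\int_\Sigma\phi w^2\le\lambda^2A+\mathcal R .
\end{equation}
Since $w\le\lambda/2+w^2/(2\lambda)$, it follows from \eqref{three} that $\int_\Sigma\phi w\le\lambda A+\mathcal R/(2\lambda)$. Together with \eqref{one} and \eqref{two}, this yields
\begin{equation}\label{combined}
(d-s-s\lambda)V\le\Big(1+\lambda+\frac1{2\lambda}\Big)\mathcal R .
\end{equation}

Suppose $\dim_H\Lambda(E)<s$, or that $\Lambda(E)$ is empty. Then there are covers with $\sum_j\rho_j^s\to0$, and $V\to0$ by \eqref{gap}, \eqref{error} and \eqref{combined}. But $\eta=1$ where $y>e\max_j\rho_j$, so $\liminf V\ge\int_Ey^s>0$. This contradiction proves \eqref{lower}.

\medskip

Next we prove \eqref{upper}. Write $x=(x',x'')\in\R^2\times\R^{d-2}$. The closed unit squares of the grid $\mathbb Z^2$ are the \emph{cells} of generation $0$. Divide each cell of generation $k$ into $M^2$ equal squares. The $4M-4$ squares that touch its boundary are cells of generation $k+1$. The interior of the union of the other squares is the \emph{hole} of the cell. Let $K\subset\R^2$ be the complement of all the holes. Each unit square of $K$ is covered by $(4M-4)^k$ squares of side $M^{-k}$, so
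\begin{equation}\label{carpet}
\dim_H(K\times\R^{d-2})\le d-2+\frac{\log(4M-4)}{\log M}.
\end{equation}

Lemma~\ref{dome} in the Appendix associates to the square $(-1,1)^2$ an open set $G$, a closed set $W\supset G$ and a field $Z$. By dilation and horizontal translation we obtain $G_H$, $W_H$ and $Z_H$ for each hole $H$, still with Euclidean norm $|Z_H|\le1$. If $H$ has side $2a$, then
\begin{equation*}
W_H\subset\{(x,y):\ \dist(x',H)<2y/d,\ \ y\le3a\sqrt d\},
\end{equation*}
where distances in $\R^2$ are Euclidean.

The sets $W_H$ are pairwise disjoint. Indeed, let $H'\ne H$ be a hole at least as large as $H$. It misses the interior of the cell of $H$, so $\dist(H,H')\ge2a/(M-2)$. A common point $(x,y)$ of $W_H$ and $W_{H'}$ would give
\begin{equation*}
\dist(H,H')<\frac{4y}{d}\le\frac{12a}{\sqrt d}\le\frac{2a}{M-2}.
\end{equation*}
The family $(W_H)$ is also locally finite in $\Hy$, because only finitely many generations reach a given height. Consequently
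\begin{equation*}
F=\Hy\setminus\bigcup_HG_H
\end{equation*}
has locally Lipschitz boundary. It has positive volume, and $\Lambda(F)\subset K\times\R^{d-2}$.

We claim that $F$ is a subminimizer. We bound a boundary integral by directional derivatives on disjoint pieces attached to the carpet; for this device on a Cantor set in the Euclidean disk, see Spradlin and Tamasan \cite{ST}. The field $\sum_HZ_H$ has Euclidean norm at most $1$ and vanishes outside $F$. Test \eqref{flux} with a nonnegative $u\in C_c^\infty(\Hy)$ and sum over $H$. In hyperbolic terms the result is
\begin{equation}\label{trace}
\int_{\partial F}u\le\int_F|\nabla u| .
\end{equation}
Let $D\subset F$ be relatively compact in $\Hy$ and of finite perimeter. On the interior of $F$, the characteristic function $\mathbf 1_D$ is a strict $BV$ limit of such functions $u$, with supports in a fixed compact set. Traces are continuous under strict convergence, so \eqref{trace} extends to $\mathbf 1_D$. For $D\Subset U\Subset\Hy$ we get
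\begin{equation*}
P(F\setminus D;U)-P(F;U)=P(D;\operatorname{int}F)-\int_{\partial F}\operatorname{tr}\mathbf 1_D\ge0,
\end{equation*}
which is the claim.

An inversion centered at a point of $H\times\R^{d-2}\times\{0\}$, for any hole $H$, is an isometry of $\Hy$ that makes $F$ Euclidean bounded. The new limit set lies in the image of $(K\times\R^{d-2})\cup\{\infty\}$, whose dimension is again bounded by \eqref{carpet}. Lemma~\ref{hull} now gives \eqref{upper}. For the last assertion of the theorem take $M=2+\lfloor\sqrt d/6\rfloor$. \hfill$\square$

\section{Proof of Theorem~\ref{thm2}}

The idea is that one efficient cover of a limit set can be iterated, in the way that one hole is iterated in \cite{PP}. We cut the minimizer off along the cover, and protect the cut with small copies of what remains. The outcome is self-similar in the sense of Hutchinson \cite{Hutchinson}.

\begin{lemma}\label{iterate}
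There is $c_0=c_0(d)>0$ with the following property. Let $\beta_d\le s\le d+1$ and $o\in E\in\M$. Suppose that $\Lambda(E)$ is covered by finitely many open balls with radii $\rho_j$, where $\sum_j\rho_j^s<c_0$. Then there are $s'<s$ and $E'\in\M$, with $o\in E'$, such that $\Lambda(E')$ is covered by $O(n^{s'})$ sites at resolution $1/n$.
\end{lemma}

\begin{proof}
Let $\Omega$ be the complement in $\Hy$ of the closed half-balls over the given balls, and let $X=E\cap\Omega$. The set $E\cap\overline\Omega$ is compact in $\Hy$. If $c_0\le e^{-d-1}$, then every $\rho_j<1/e$, so $B(o,1)\subset\Omega$. By (a), $X$ contains a ball $B(z_0,\delta)\subset B(o,1)$.

By Lemma~\ref{net} and compactness, there is a finite nonempty set $Q\subset\Hy$ with
\begin{equation}\label{cut}
E\cap\partial\Omega\subset\bigcup_{q\in Q}B(q,\delta),\qquad
\sum_{q\in Q}y(q)^s\le C(d)\,c_0 .
\end{equation}
For $q\in Q$ let $f_q(z)=r_qz+(b_q,0)$ be the isometry of this form that maps $z_0$ to $q$. Its ratio is $r_q=y(q)/y(z_0)\le e\,y(q)$. If $c_0$ is small enough, then $\sum_qr_q^s<1$. Hence every $r_q<1$, and $\sum_qr_q^{s'}\le1$ for some $s'\in(0,s)$.

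For a word $\omega=q_1\cdots q_k$ put $f_\omega=f_{q_1}\circ\cdots\circ f_{q_k}$ and $r_\omega=r_{q_1}\cdots r_{q_k}$. Define
\begin{equation*}
F=\bigcup_\omega f_\omega(X),
\end{equation*}
where the empty word is included. Choose a closed Euclidean ball $\Gamma\supset X$, centered at the origin of $\R^{d+1}$, so large that $f_q(\Gamma)\subset\Gamma$ for all $q$. Then $F\subset\Gamma$. The height of $f_\omega(X)$ is $O(r_\omega)$, so the union is locally finite in $\Hy$, and $F$ has locally finite perimeter.

For $n\ge2$, consider the words $\omega$ with $r_\omega\le1/n$ all of whose proper initial segments have ratio greater than $1/n$. They satisfy $\sum r_\omega^{s'}\le1$ and $r_\omega\ge\min_qr_q/n$, so there are $O(n^{s'})$ of them. The corresponding balls $f_\omega(\Gamma)$ have diameter $O(1/n)$ and contain all but finitely many pieces of $F$. Thus $\Lambda(F)$ is covered by $O(n^{s'})$ sites.

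It remains to show that $F$ is a subminimizer. Lemma~\ref{hull} then provides $E'$, and $o\in E'$ because $F\supset E\cap B(o,1)$.

Let $G\subset F$ have locally finite perimeter, with $F\setminus G\Subset\Hy$. For some $k$, the set $G$ contains all pieces $f_\omega(X)$ with $\omega$ longer than $k$. Add the other pieces to $G$ one at a time, in order of decreasing word length. After finitely many steps we reach $F$, so it is enough to check that no step increases the perimeter.

Consider the step that adds $f_\omega(X)$, and let $G'$ be the image of the current set under $f_\omega^{-1}$. For every $q\in Q$, the set $G'$ already contains $f_q(X)$, and hence $B(q,\delta)$. By \eqref{cut}, the added set $D=X\setminus G'$ is relatively compact in $\Omega$. Choose an open set $U$ with $D\Subset U\Subset\Omega$. Within $U$ we have $G'\cup X=G'\cup E$ and $G'\cap E=E\setminus D$. By (d) and the minimality of $E$,
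\begin{equation*}
P(G'\cup X;U)-P(G';U)\le P(E;U)-P(E\setminus D;U)\le0. \qedhere
\end{equation*}
\end{proof}

By Theorem~\ref{thm1}, $\beta_d\le\alpha_d\le d$, so Lemma~\ref{iterate} applies with $s=\alpha_d$. Its conclusion would give $\dim_H\Lambda(E')<\alpha_d$, which is impossible. Hence, if $o\in E\in\M$, every finite cover of $\Lambda(E)$ by open balls has $\sum_j\rho_j^{\alpha_d}\ge c_0$. Any set lies in an open ball of radius slightly larger than its diameter, and $\Lambda(E)$ is compact. Therefore $\mathcal H_\infty^{\alpha_d}(\Lambda(E))\ge c_0$. A site has diameter $\sqrt d/n$, so
\begin{equation*}
p_d(n)\ge c_0\,(n/\sqrt d)^{\alpha_d}.
\end{equation*}

Now let $\alpha_d<s\le d+1$, and choose $E\in\M$ with $\dim_H\Lambda(E)<s$. After a dilation and a translation, $o\in E$. The hypothesis of Lemma~\ref{iterate} holds, and so $p_d(n)=O(n^s)$. Letting $s\downarrow\alpha_d$ completes the proof. \hfill$\square$

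\section{Proof of Theorem~\ref{thm3}}

We prove the two lower bounds together. The word ``arc'' means an interval in case (i) and an arc of the unit circle in case (ii). Let $C$ be the component of the minimizer $E$ that contains the given point, and let $K$ be its limit set. By (b), $C$ is closed and convex, and it is bounded by the geodesics that span the components of the complement of $K$ in the circle at infinity.

Consider a cover of $K$ by arcs. We may enlarge them slightly to open arcs and pass to a finite subcover. If these cover the whole circle, the estimate in (ii) is trivial. Otherwise we merge overlapping arcs, which is allowed because $t^\alpha$ is subadditive. We then discard the arcs that miss $K$, and shrink the others until their endpoints lie in $K$. We are left with disjoint closed arcs $J_1,\dots,J_N$ in cyclic order.

Let $\ell_j$ be the Euclidean distance between the endpoints of $J_j$. Let $g_j>0$ be the Euclidean distance from the last point of $J_j$ to the first point of $J_{j+1}$, with indices modulo $N$. The geodesic $\gamma_j$ joining these two points is part of $\partial C$. We claim that
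\begin{equation}\label{neck}
\ell_1,\ g_1,\ \dots,\ \ell_N,\ g_N
\end{equation}
is an admissible necklace, as defined in the Appendix.

Let $S\subset\{1,\dots,N\}$ have at least two elements. For small $\epsilon>0$, mark on each $\gamma_i$, $i\in S$, the two points $z$ with $y=\epsilon$ in case (i), or with $1-|z|^2=2\epsilon$ in case (ii). The convex hull $D$ of the marked points is a compact polygon in $C$. Its sides alternate between segments of the $\gamma_i$ and segments joining consecutive $\gamma_i$. Comparing $E$ with $E\setminus D$, we see that the total length of the first kind is at most the total length of the second kind.

In both models, two marked points $z,z'$ at hyperbolic distance $L$ satisfy $\sinh(L/2)=|z-z'|/(2\epsilon)$. So $\epsilon e^{L/2}=|z-z'|+O(\epsilon)$. Exponentiate the comparison and let $\epsilon\to0$. We find that $\prod_{i\in S}g_i$ is at most the product, over the blocks of $S$, of the Euclidean distances between the two ends of each block. This also holds, with equality, when $|S|=1$. Taking $S=\{1,\dots,N\}$ shows that all $\ell_j>0$. The triangle inequality now gives \eqref{adm}, and the claim is proved.

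Let $T$ be the sum of the numbers in \eqref{neck}. By Lemma~\ref{necklace},
\begin{equation*}
\sum_j|J_j|^\alpha\ge\sum_j\ell_j^\alpha\ge(T/2)^\alpha .
\end{equation*}
In case (i), $T=2\diam K\ge4y$, because $C$ lies in the half-disk over the smallest interval containing $K$. In case (ii) we may assume that no $J_j$ is longer than $\pi$. No complementary arc is longer than $\pi$ either, because $C$ contains the center. Since $2\sin(\theta/2)\ge2\theta/\pi$ on $[0,\pi]$, we get $T\ge4$. This proves (ii) and the inequality in (i). It follows that $\alpha_1\ge\alpha$ and $p_1(n)\ge(2n)^\alpha$.

\medskip

Sharpness comes from the Cantor set of \cite{PP}. For completeness we verify that its convex hull is a minimizer. We use tangent horodisks at the vertices of ideal quadrilaterals, as Collin and Rosenberg do for ideal Scherk graphs \cite{CR}.

Let $r=\sqrt2-1$, so that $2r^\alpha=1$ and $r^2=1-2r$. Starting from $[-1,1]$, replace each interval $I=[a_1,a_4]$ by the two subintervals $[a_1,a_2]$ and $[a_3,a_4]$ of length $r|I|$. Let $K$ be the resulting Cantor set and $E$ its closed hyperbolic convex hull. Then $o\in E$ and $\Lambda(E)=K$. The ideal quadrilaterals $Q_I$ with vertices $a_1,\dots,a_4$ tile $E$ in a locally finite way, and their adjacency graph is a tree. Orient the geodesic over each interval of the construction from left to right, and the geodesic over each removed gap from right to left. This orients $\partial E$ coherently.

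We have $(a_2-a_1)(a_4-a_3)=(a_3-a_2)(a_4-a_1)$, so $Q_I$ is isometric to the quadrilateral with vertices $\pm1,\pm i$ in the disk. Hence there are four disjoint open horodisks at its vertices, with consecutive ones tangent. On the horodisk at $a_j$ let $\psi_I$ be $(-1)^j$ times the distance to its boundary, and let $\psi_I=0$ elsewhere. Then $\psi_I$ is $1$-Lipschitz and increases at unit rate along each oriented side of $Q_I$. After adding suitable constants, the $\psi_I$ fit together to a function $\psi$ on $E$. It is $1$-Lipschitz because $E$ is convex, and we extend it to a $1$-Lipschitz function on $\Hy$.

Let $U$ be a ball and $E\,\triangle\,G\Subset U$. Approximate $\psi$ uniformly on $\overline U$ by smooth functions $\psi_k$ with $|\nabla\psi_k|\le1+1/k$. The set $\partial E\cap U$ consists of finitely many segments, so Stokes' theorem gives
\begin{equation*}
P(E;U)=\lim_k\int_{\partial E\cap U}d\psi_k=\lim_k\int_{\partial^*G\cap U}d\psi_k\le P(G;U).
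\end{equation*}
Thus $E\in\M$.

The set $K$ is covered by $2^k$ intervals of length $2r^k$. So $\dim_HK\le\alpha$ and $\mathcal H^\alpha_\infty(K)\le2^\alpha$, and equality holds in (i) at the point $o$. For the least $k$ with $2r^k\le1/n$ we have $2^{k-1}<(2n)^\alpha$, and each of these intervals is covered by two sites. Hence $p_1(n)\le4(2n)^\alpha$. \hfill$\square$

\section{Appendix: Three Lemmas}

We collect here the elementary computations used above. In the first lemma, norms, normals, divergences and the measure $\mathcal H^d$ are Euclidean. The hyperbolic area element is $y^{-d}\,d\mathcal H^d$.

\begin{lemma}\label{dome}
Let $d\ge36$, $H=(-1,1)^2$ and $Y=3\sqrt d$. There are an open set $G\subset\Hy$ with locally Lipschitz boundary in $\Hy$, a closed subset $W\supset G$ of $\Hy$, and a field $Z$ with $|Z|\le1$ that vanishes outside $W\setminus G$, with the following properties. The set $W$ lies in $\{\dist(x',H)<2y/d,\ y\le Y\}$, the limit set of $\Hy\setminus G$ misses $H\times\R^{d-2}$, and
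\begin{equation}\label{flux}
\dv(y^{-d}Z)\ge y^{-d}\,\mathcal H^d|_{\partial G}
\end{equation}
in the sense of distributions on $\Hy$.
\end{lemma}

\begin{proof}
Nothing in the construction depends on $x''$. For $0\le y\le Y$ put
\begin{equation*}
h(y)=\frac{2}{3d}\min(y,Y-y),\qquad
\rho(y)=\sqrt2-\int_0^y\frac{h(t)}{\sqrt{1-h(t)^2}}\,dt .
\end{equation*}
Then $h\le d^{-1/2}\le1/6$ and $\int_0^Yh=3/2>\sqrt2$. So $\rho$ vanishes at some height below $Y$, with negative derivative. Let
\begin{equation*}
W_0=\{x'\in H,\ 0<y<Y\},\qquad G=\{(x,y)\in W_0:\ |x'|<\rho(y)\}.
\end{equation*}
The set $G$ is the part of a convex prism lying under a graph that is locally Lipschitz at positive heights. So its boundary is locally Lipschitz in $\Hy$. The assertion about the limit set holds because $\rho(0)=\sqrt2$.

On $W_0\setminus\overline G$ define
\begin{equation*}
Z=\sqrt{1-h^2}\,\frac{x'}{|x'|}+h\,\partial_y .
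\end{equation*}
This is the outer unit normal on the curved part of $\partial G$. Since $|x'|\le\sqrt2$,
\begin{equation*}
y^d\dv(y^{-d}Z)=\frac{\sqrt{1-h^2}}{|x'|}+h'-\frac{d}{y}\,h
\ge\sqrt{\frac{35}{72}}-\frac1{54}-\frac23>0 .
\end{equation*}

Next we attach a wedge to each of the four lateral faces of $W_0$. For the face $x_1=1$, let $\varphi=\arctan((x_1-1)/y)$ and $\varphi_0=\pi/(2(d-1))$, and put
\begin{equation*}
W_1=\{0<\varphi<\varphi_0,\ |x_2|<1,\ 0<y<Y\},\qquad
Z=\cos(d\,\varphi)\,\partial_{x_1}-\sin(d\,\varphi)\,\partial_y .
\end{equation*}
In $W_1$ we have $\dv Z=-(d/y)\cos\varphi\,\sin((d-1)\varphi)$, and hence
\begin{equation*}
y^d\dv(y^{-d}Z)=\dv Z+\frac dy\sin(d\,\varphi)
=\frac dy\,\sin\varphi\,\cos((d-1)\varphi)\ge0 .
\end{equation*}
Define $W_2,W_3,W_4$, and $Z$ on them, by symmetry. Let $W$ be the closure in $\Hy$ of $W_0\cup\dots\cup W_4$, and put $Z=0$ wherever it has not been defined. The stated inclusion for $W$ follows from $\tan\varphi_0<2/d$.

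It remains to check the jumps of the normal component of $Z$.
\begin{itemize}
\item Across the curved part of $\partial G$ the jump is $1$.
\item On a lateral face of $W_0$ the outward component is $1$ on the outer side. On the inner side it is $0$ where the face borders $G$, and at most $1$ elsewhere.
\item On the top of $W_0$ there is no jump, because $h(Y)=0$.
\item The field is tangent to the faces $x_2=\pm1$ of $W_1$. It is also tangent to the face $\varphi=\varphi_0$, where it equals $-\sin\varphi_0\,\partial_{x_1}-\cos\varphi_0\,\partial_y$.
\item On the top of $W_1$ the upward component passes from a nonpositive value to $0$.
\end{itemize}
The edges and the axis $x'=0$ have codimension two and contribute nothing, since $Z$ is bounded. So every jump is nonnegative, and the jump on $\partial G$ equals $1$. This proves \eqref{flux}.
\end{proof}

\begin{lemma}\label{twoterm}
If $a,b\ge0$ and $(1+a)(1+b)\ge2$, then $a^\alpha+b^\alpha\ge1$.
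\end{lemma}

\begin{proof}
Let $p=1/\alpha>1$. By monotonicity it suffices to show that
\begin{equation*}
\Phi(t)=\log(1+t^p)+\log(1+(1-t)^p)\le\log2\qquad(0\le t\le1/2).
\end{equation*}
Equality holds at both endpoints, because $2^{-p}=\sqrt2-1$. With $\kappa(t)=t+t^{1-p}$ we have $\Phi'(t)=p/\kappa(t)-p/\kappa(1-t)$. So $\Phi'$ has the sign of $\kappa(1-t)-\kappa(t)$. This difference vanishes at $1/2$, and it is concave on $(0,1/2]$ because $\kappa''$ is decreasing. If it is positive at some $t$, it is therefore positive on $[t,1/2)$. Hence $\Phi$ attains its maximum at an endpoint.
\end{proof}

A \emph{necklace} is a cyclic sequence $\ell_1,g_1,\dots,\ell_N,g_N$ of \emph{beads} $\ell_j>0$ and \emph{gaps} $g_j\ge0$. For a nonempty $S\subset\{1,\dots,N\}$, deleting the gaps $g_i$, $i\in S$, leaves $|S|$ strings, the \emph{blocks} of $S$. The length $|B|$ of a block is the sum of its entries. The necklace is \emph{admissible} if
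\begin{equation}\label{adm}
\prod_{i\in S}g_i\le\prod_{B\text{ a block of }S}|B|\qquad\mbox{for every nonempty }S .
\end{equation}
The following lemma is an analogue, for matchings of least product, of the estimate of Reingold and Tarjan for greedy matchings \cite{ReT}.

\begin{lemma}\label{necklace}
If an admissible necklace has total length $T$, then $(T/2)^\alpha\le\sum_j\ell_j^\alpha$.
\end{lemma}

\begin{proof}
We use induction on $N$. For $S=\{i\}$, condition \eqref{adm} says that $g_i\le T/2$. This settles $N=1$. For $N=2$, scale so that $T=2$. Then $g_1,g_2\le1$, and
\begin{equation*}
\ell_1\ell_2\ge g_1g_2\ge g_1+g_2-1=1-\ell_1-\ell_2 ,
\end{equation*}
so Lemma~\ref{twoterm} applies.

Let $N\ge3$. If some gap is zero, merge the two beads next to it. The new necklace is admissible, and the result follows from the induction hypothesis and the subadditivity of $t^\alpha$.

Otherwise let $g_i\le g_j$ be the two smallest gaps, and let $g_k$ be another gap. Condition \eqref{adm} for $|S|=N$ implies $g_i\le\max_m\ell_m$. Hence
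\begin{equation*}
g_i+g_j\le\max_m\ell_m+g_k\le T-g_i-g_j ,
\end{equation*}
so $g_i+g_j\le T/2$. Replace $g_i$ and $g_j$ by $g_i-t$ and $g_j+t$, where $0\le t\le g_i$. This does not change $T$ or the beads. Condition \eqref{adm} stays true for $|S|=1$, and also for $|S|=N$, because $(g_i-t)(g_j+t)\le g_ig_j$.

Take the largest $t\in[0,g_i]$ for which the necklace is admissible. If $t=g_i$, a gap is zero and we are done. If not, all gaps are positive, and equality holds in \eqref{adm} for some $S$ with $2\le|S|\le N-1$. We continue with this modified necklace.

Let $B$ be a block of $S$. Close it up into a necklace by adding a new gap of length $|B|$. We check that this necklace is admissible. For the new gap alone, \eqref{adm} is an equality. Let $S'$ be a set of $m\ge1$ gaps inside $B$, cutting it into consecutive strings $B_0,\dots,B_m$. Dividing \eqref{adm} for $S\cup S'$ by the equality for $S$ gives
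\begin{equation*}
|B|\prod_{i\in S'}g_i\le|B_0|\cdots|B_m| .
\end{equation*}
This is the required condition for $S'$ together with the new gap. It also implies the condition for $S'$ alone, because $|B_0||B_m|/|B|\le|B_m|+|B|+|B_0|$.

The closed-up block has total length $2|B|$ and fewer than $N$ beads. By induction, $|B|^\alpha$ is at most the sum of $\ell_j^\alpha$ over the beads of $B$. Finally, the necklace whose beads are the lengths of the blocks of $S$, and whose gaps are those in $S$, is admissible. It has total length $T$ and $|S|<N$ beads. Therefore
\begin{equation*}
(T/2)^\alpha\le\sum_B|B|^\alpha\le\sum_j\ell_j^\alpha. \qedhere
\end{equation*}
\end{proof}

\end{document}
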